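\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{The lucky number theorem with an error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the number $L(x)$ of Ulam's lucky numbers not exceeding $x$. Three terms of its asymptotics have been known since 1963. We prove that $L(x)$ and the $n$th lucky number have complete asymptotic expansions, whose coefficients are determined by a single constant. We then construct a smooth function that plays the role of the logarithmic integral, and show that it approximates $L(x)$ with error $O(x\exp(-c\sqrt{\log x\log\log x}))$ for every $c<1$. Finally, we find the average number of lucky factors of an integer. It is asymptotic to $\log x/\log\log x$ if multiplicities are counted and to $\log x/(\log\log x)^2$ if they are not. This disproves a conjecture of Dreeckmeier.
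\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the remainder in the lucky number theorem of Hawkins and Briggs \cite{HB}, the analogue of the prime number theorem for a sieve that deletes integers according to their position. Lower-order terms were found by Briggs \cite{Briggs} and, for a closely related sieve, by Erd\H{o}s and Jabotinsky \cite{EJ}. More recently, Sanna \cite{Sanna} has proved explicit inequalities, and Dreeckmeier \cite{Dreeckmeier} has studied gaps and a notion of factorization.

Lucky numbers were introduced by Gardiner, Lazarus, Metropolis and Ulam \cite{GLMU}, who observed numerically that they are distributed much like the primes. The programme of carrying the classical questions about primes over to them appears in Guy's collection of unsolved problems \cite[C3]{Guy}. For the random sieve of Hawkins \cite{Hawkins}, even an analogue of the Riemann hypothesis is known \cite{NW}. Its proof rests on independence, which the deterministic sieve lacks.

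The sieve is defined as follows. List the positive integers, put $\ell_1:=2$, and at stage $1$ delete every second term. At stage $k\ge2$, let $\ell_k$ be the $k$th term of the current list and delete every $\ell_k$th term. The integers that are never deleted,
\[
1,\ 3,\ 7,\ 9,\ 13,\ 15,\ 21,\ 25,\ \ldots,
\]
are the \emph{lucky numbers}. We call $\ell_k$ the \emph{modulus} of stage $k$. For $k\geq 2$ it is the $k$th lucky number. Hence $L(x):=\#\{k:\ell_k\le x\}$ is the number of lucky numbers up to $x$ when $x\ge2$. The theorem of Hawkins and Briggs states that
\begin{equation}\label{eq:HB}
L(x)\sim\frac{x}{\log x}\quad\text{as }x\to\infty .
\end{equation}
It is the only result on lucky numbers that our proofs take from the literature.

Briggs \cite{Briggs} sharpened \eqref{eq:HB} to
\begin{equation}\label{eq:Briggs}
\ell_n=n\Big(\log n+\tfrac12(\log\log n)^2-(\gamma+o(1))\log\log n\Big),
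\end{equation}
where $\gamma$ is Euler's constant. To our knowledge this is still the most precise asymptotic formula available; see the account in \cite{Sanna}. It determines $L(x)$ only up to $o(x\log\log x/\log^2x)$. Two questions, whose counterparts for primes were answered around 1900, have thus remained open. Does the expansion continue to all orders? Is there a smooth main term, like the logarithmic integral, with an error that saves more than every power of $\log x$? We answer both affirmatively.

No Euler product is available here, and the proofs use no complex analysis. The number of integers up to $x$ that the sieve deletes is the sum of a decreasing step function over the moduli. An error in $L$ affects this sum essentially only through its values at the jumps of the step function, and it does so with a small total weight. The one perturbation that is not damped in this way corresponds to a change of scale, and we remove it by matching a constant.

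We do not obtain an error of the form $O(x^{1-\delta})$. Nor does the method bear on twin lucky numbers or on the analogue of Goldbach's problem.

\section{Main results}

Our results are of two kinds. The first two theorems describe the counting function. The third concerns the way in which the sieve decomposes a typical integer. As usual, $f\ll g$ means $f=O(g)$, and $\{w\}=w-\lfloor w\rfloor$.

\subsection{The counting function}

\begin{Theorem}\label{Thm:expansion}
There are polynomials $P_1,P_2,\ldots$ and $R_0,R_1,\ldots$ such that, for every $J\ge1$,
\begin{align}
L(x)&=x\sum_{j=1}^J\frac{P_j(\log\log x)}{(\log x)^j}+O\Big(\frac{x}{(\log x)^{J+1/2}}\Big),\label{eq:expL}\\
\frac{\ell_n}{n}&=\log n+\sum_{j=0}^J\frac{R_j(\log\log n)}{(\log n)^j}+O\Big(\frac1{(\log n)^{J+1/2}}\Big).\label{eq:expl}
\end{align}
Here $P_1=1$ and, for some constant $c_*$,
\[
P_2(v)=-\tfrac12v^2+(1+\gamma)v-c_*,\qquad R_0(v)=\tfrac12v^2-\gamma v+c_* .
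\]
All the polynomials are obtained from $c_*$ by the recursion in Section \ref{sec:expansion}.
\end{Theorem}

In particular, the logarithmic integral differs from $L(x)$ by a quantity of order $x(\log\log x)^2/\log^2x$. The next result provides a substitute for it.

\begin{Theorem}\label{Thm:error}
Let $\Lambda$ be the increasing $C^\infty$ function constructed in Subsection \ref{subsec:construction}. There is a constant $\kappa>0$ for which the following assertions hold.
\begin{itemize}
\item[(a)] For every $c<1$,
\[
L(x)=\kappa\Lambda(x/\kappa)+O\Big(x\exp\big(-c\sqrt{\log x\log\log x}\,\big)\Big).
\]
\item[(b)] The function $\kappa\Lambda(x/\kappa)$ has the expansion \eqref{eq:expL}, and this expansion may be differentiated term by term any number of times.
\end{itemize}
\end{Theorem}

\begin{Rem}
The construction of $\Lambda$ does not involve the lucky numbers. They enter the main term only through $\kappa$. A scale parameter of the same kind, there a random one, occurs for the Hawkins sieve \cite{NW}. By part (b), every derivative of the main term is asymptotic to the corresponding derivative of the logarithmic integral. The error in (a) is smaller than the error $x\exp(-c\sqrt{\log x})$ of de la Vall\'ee Poussin's theorem for primes, though larger than the Vinogradov--Korobov error.
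\end{Rem}

\subsection{Lucky factorizations}

Following \cite{Dreeckmeier}, write $\ell_k*q$ for the $q$th integer deleted at stage $k$. A positive integer $n$ is either lucky or equal to $\ell_k*q$ for a unique pair $(k,q)$, and then $q<n$. Iteration gives a unique representation
\[
n=\ell_{k_1}*(\ell_{k_2}*(\cdots*(\ell_{k_r}*\lambda)\cdots)),\qquad r\ge0,\quad\lambda\text{ lucky}.
\]
Let $\Omega^*(n):=r+1$ be the number of factors and $\omega^*(n)$ the number of distinct factors. It is conjectured in \cite[Section 3]{Dreeckmeier} that the mean of each of these functions over $n\le x$ is asymptotic to a constant multiple of $\log\log x$, as it is for prime factors. Both parts of the conjecture are false.

\begin{Theorem}\label{Thm:factors}
As $x\to\infty$,
\[
\sum_{n\le x}\Omega^*(n)\sim\frac{x\log x}{\log\log x}\qquad\text{and}\qquad
\sum_{n\le x}\omega^*(n)\sim\frac{x\log x}{(\log\log x)^2}.
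\]
\end{Theorem}

\section{Preliminaries}

\subsection{The sieve recursion}

Let $N_x(y)$ be the number of integers in $[1,x]$ that survive all stages with modulus at most $y$. As a function of $y$, it is nonincreasing and right-continuous. It drops by $\lfloor N_x(\ell-)/\ell\rfloor$ at each modulus $\ell$, and $N_x(x)=L(x)$ for $x\ge2$. Put
\[
\sigma(y):=\prod_{\ell_k\le y}(1-1/\ell_k)^{-1}.
\]
As in \cite{HB}, iterating $N_x(\ell)=(1-1/\ell)N_x(\ell-)+\{N_x(\ell-)/\ell\}$ gives
\begin{equation}\label{eq:basic}
0\le N_x(y)-\lfloor x\rfloor/\sigma(y)\le L(y).
\end{equation}
Taking $x=y$ yields $L(y)\ge\lfloor y\rfloor/\sigma(y)$. Taking $x=y\log y$ yields $L(x)\le x/\sigma(y)+L(y)$. Together with \eqref{eq:HB}, these inequalities show that
\begin{equation}\label{eq:sigma}
\sigma(y)\sim\log y .
\end{equation}

\subsection{Chains}\label{subsec:chains}

We shall group the stages by the number of integers they delete. This device goes back to \cite{EJ}, and it leads to the following notion.

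Let $M\ge0$ be a nondecreasing function on a half-line in $[2,\infty)$, with $M(y)\ll y/\log y$. Let $z$ be large, $t:=\log z$, and let $Q$ be an integer with $2\le Q\le\exp(t^{2/3})$. A \emph{chain} for $M$ from $z$ is a sequence $y_1=z,y_2,\ldots,y_Q$ such that
\begin{equation}\label{eq:chain}
(q+1)y_{q+1}+qM(y_{q+1})=qy_q+qM(y_q)+O(q),\qquad 1\le q<Q .
\end{equation}
The chain is \emph{exact} if the error term vanishes. We write $\tau_q:=\log y_q$. In this subsection, implied constants depend only on those in the hypotheses.

With $A_q:=qy_q+(q-1)M(y_q)$, relation \eqref{eq:chain} becomes
\begin{equation}\label{eq:A}
A_1=z,\qquad A_{q+1}=A_q+M(y_q)+O(q).
\end{equation}
Hence $A_q\ge z/2$ and $y_q\gg z/Q$. Thus $M(y_q)\ll y_q/t\le A_q/(qt)$, and \eqref{eq:A} gives
\begin{equation}\label{eq:size}
qy_q=z\big(1+O(t^{-1}\log Q)\big),\qquad 1\le q\le Q .
\end{equation}

Call $M$ \emph{regular} if, in addition, it is $C^\infty$ and $g(\tau):=M'(e^\tau)$ satisfies $0<g(\tau)\ll1/\tau$. Then there is a unique exact chain from $z$, because the left-hand side of \eqref{eq:chain} increases with $y_{q+1}$ and attains the required value in $(y_q/4,y_q)$.

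We interpolate this chain by defining $y(w)$, for $q\le w\le q+1$, through
\[
wy(w)+qM(y(w))=qy_q+qM(y_q).
\]
Then $y(q)=y_q$, and $\tau(w):=\log y(w)$ satisfies
\begin{equation}\label{eq:ODE}
\tau(1)=t,\qquad \tau'(w)=-\frac1{w+\lfloor w\rfloor g(\tau(w))}
\end{equation}
away from the integers. Let $S$ be any positive function with $S'=gS$. Differentiating $\log w+\tau(w)+\log S(\tau(w))$ and integrating from $1$ to $Q$, we obtain
\begin{equation}\label{eq:Theta}
\begin{gathered}
Qy_QS(\tau_Q)=zS(t)e^{-\Theta_Q(t)},\\
\Theta_Q(t):=\int_1^Q\frac{\{w\}\,g(\tau(w))}{w\big(w+\lfloor w\rfloor g(\tau(w))\big)}\dd w .
\end{gathered}
\end{equation}
The integrand is nonnegative and $O(t^{-1}w^{-2})$.

The next lemma bounds the effect of a change of $M$ on a chain.

\begin{Lemma}\label{Lem:comparison}
Let $(y_q)$ be a chain for $M$ from $z$, and let $(\tilde y_q)$ be the exact chain from $z$ for a regular function $\tilde M$. Put
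\[
\eta:=\sup_{y\ge z/(2Q)}|M(y)-\tilde M(y)|/y .
\]
Then $|\log(y_Q/\tilde y_Q)|\ll\eta\log Q+Q^2/z$.
\end{Lemma}

\begin{proof}
Let $D_q:=A_q-\tilde A_q$ and $E_q:=M(y_q)-\tilde M(y_q)$. By \eqref{eq:size}, $E_q\ll\eta z/q$. In the identity
\[
q(y_q-\tilde y_q)+(q-1)\big(\tilde M(y_q)-\tilde M(\tilde y_q)\big)=D_q-(q-1)E_q,
\]
the two terms on the left have the same sign. Therefore
\begin{equation}\label{eq:ydiff}
|y_q-\tilde y_q|\le|D_q|/q+|E_q| .
\end{equation}
By \eqref{eq:A},
\[
D_{q+1}=D_q+E_q+\tilde M(y_q)-\tilde M(\tilde y_q)+O(q).
\]
Since $\tilde M'\ll1/t$ between $y_q$ and $\tilde y_q$, it follows that
\[
|D_{q+1}|\le\big(1+O(1/(qt))\big)|D_q|+O(\eta z/q+q).
\]
We have $D_1=0$, and the product of the factors $1+O(1/(qt))$ over $q<Q$ is bounded. So $D_Q\ll\eta z\log Q+Q^2$. Now use \eqref{eq:ydiff} and \eqref{eq:size}.
\end{proof}

\subsection{Sieve models}

The following definition collects the properties that $L$ and the smooth main term will have in common.

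\begin{Def}\label{Def:model}
A \emph{sieve model} is a pair of functions $(M,\sigma)$ on a half-line such that $M$ is nondecreasing, $M(x)\sim x/\log x$, $\sigma(x)\sim\log x$, and the following conditions hold.
\begin{itemize}
\item[(M1)] With $m(u):=e^{-u}M(e^u)$, there is a primitive $\log s$ of $m$ such that
\[
\log\sigma(e^u)=\log s(u)+m(u)+O(e^{-u}).
\]
\item[(M2)] For all large $x$ and all integers $2\le Q\le\exp((\log x)^{3/5})$, there is a chain $y_1,\ldots,y_Q$ for $M$ from a point $z=M(x)+O(1)$ such that
\[
x=Qy_Q\sigma(y_Q)\big(1+O(1/Q)\big).
\]
\end{itemize}
The implied constants do not depend on $x$ or $Q$.
\end{Def}

\begin{Lemma}\label{Lem:Lmodel}
The pair $(L,\sigma)$ is a sieve model.
\end{Lemma}

\begin{proof}
The asymptotic relations are \eqref{eq:HB} and \eqref{eq:sigma}. Condition (M1) follows by partial summation from
\[
\log\sigma(y)=\sum_{\ell_k\le y}1/\ell_k+\mathrm{const}+O(1/y).
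\]

For (M2), write $N:=N_x$ and $y_q:=\inf\{y>0:N(y)<qy\}$. Then $y_{q+1}\le y_q$, $y_q\ge L(x)/q$, and
\[
N(y_q)\le qy_q\le N(y_q-).
\]
Since $(1-1/y_q)N(y_q-)\le N(y_q)\le qy_q$, the jump of $N$ at $y_q$ is at most $2q$. Thus $N(y_q)=qy_q+O(q)$.

A modulus $\ell\in(y_{q+1},y_q)$ satisfies
\[
q\ell\le N(\ell-)\le N(y_{q+1})<(q+1)\ell,
\]
so it deletes exactly $q$ integers up to $x$. Consequently,
\[
N(y_{q+1})-N(y_q)=q\big(L(y_q)-L(y_{q+1})\big)+O(q),
\]
which gives \eqref{eq:chain}. Moduli larger than $y_1$ delete nothing up to $x$, so $L(x)=N(y_1)=y_1+O(1)$. Finally, \eqref{eq:basic} and $y_Q\ge Q$ give
\[
x/\sigma(y_Q)=N(y_Q)+O(y_Q)=Qy_Q+O(y_Q).\qedhere
\]
\end{proof}

\section{Proof of the asymptotic expansions}\label{sec:expansion}

Let $\cP$ be the linear span of the functions $u^{-j}(\log u)^i$ with integers $i,j\ge0$. It is closed under multiplication and differentiation. We prove a statement about all sieve models, since it is needed again in Section \ref{sec:error}. Repeated substitution into the sieve relation was already used for the second term of \eqref{eq:Briggs}, in an argument that \cite{HB} attributes to Chowla.

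\begin{Prop}\label{Prop:expansion}
For every sieve model there is a constant $C$ such that
\begin{equation}\label{eq:s}
s(u)=u+\tfrac12\log^2u-\gamma\log u+C+o(1).
\end{equation}
For every $a$ there is a function $\mu\in\cP$, depending only on $a$ and $C$, such that $m(u)=\mu(u)+O(u^{-a})$.
\end{Prop}

\begin{proof}
Write $x=e^u$. Note that $s'=sm$ almost everywhere and that $s(u)\sim u$. The point $z$ in (M2) satisfies
\begin{equation}\label{eq:t}
t=\log z=u+\log m(u)+O(1/z)=u-\log u+o(1).
\end{equation}

{\sc Step 1: the first approximation.}
Take $Q=\lceil u^2\rceil$. By \eqref{eq:size}, we have $Qy_Q=z(1+O(u^{-1}\log u))$ and $\tau_Q=u+O(\log u)$. Hence (M1) gives $\sigma(y_Q)=s(u)(1+O(u^{-1}\log u))$. Substituting into (M2), we get
\[
s'(u)=s(u)m(u)=1+O(u^{-1}\log u).
\]
Therefore $s(u)=u+O(\log^2u)$ and $m(u)=1/u+O(u^{-3/2})$.

{\sc Step 2: an equation for $s'$.}
Suppose that $m=\mu+O(u^{-a})$ for some $a\ge3/2$ and $\mu\in\cP$. Then $\mu$ is the sum of $1/u$ and terms with $j\ge2$. The function $\tilde M(y):=y\mu(\log y)$ is regular for large $y$, with $g=\mu+\mu'$. Let $\log\tilde s$ be a primitive of $\mu$. Then $S:=\tilde se^{\mu}$ satisfies $S'=gS$.

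Take $Q=\lceil u^{a+1}\rceil$ and $\delta:=u^{-a}\log u$. Let $(y_q)$ be the chain from (M2), and let $(\tilde y_q)$ be the exact chain for $\tilde M$ from the same point. Lemma \ref{Lem:comparison} gives $\tau_Q-\tilde\tau_Q\ll\delta$. Since $u-\tau_Q\ll\log u$, condition (M1) yields
\begin{align*}
\log\sigma(y_Q)&=\log s(u)-\int_{\tau_Q}^um(v)\dd v+m(\tau_Q)+O(\delta)\\
&=\log s(u)-\log\tilde s(u)+\log S(\tilde\tau_Q)+O(\delta).
\end{align*}
By (M2) and \eqref{eq:Theta}, with $\Theta_Q$ computed for $\tilde M$,
\[
\log(x/z)=\log s(u)-\log\tilde s(u)+\log S(t)-\Theta_Q(t)+O(\delta).
\]
The left-hand side equals $-\log m(u)+O(1/z)$. Thus
\begin{equation}\label{eq:sprime}
\log s'(u)=\int_t^u\mu(v)\dd v-\mu(t)+\Theta_Q(t)+O(\delta).
\end{equation}

{\sc Step 3: improving the approximation.}
By Lemma \ref{Lem:Theta}, we may replace $\Theta_Q(t)$ in \eqref{eq:sprime} by $\theta(t)$, where $\theta\in\cP$ has leading term $(1-\gamma)/t$. The main term of \eqref{eq:sprime} then has derivative $O(1/u)$ with respect to $t$. By \eqref{eq:t}, $t=u+\log\mu(u)+O(u^{1-a})$. So we may also replace $t$ by $u+\log\mu(u)$.

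Taylor expansion about $u$, followed by exponentiation, now gives
\begin{equation}\label{eq:G}
s'(u)=G(u)+O(u^{-a}\log u),
\end{equation}
where $G\in\cP$ depends only on $\mu$ and $a$. The three terms in \eqref{eq:sprime} begin with $u^{-1}\log u$, $-u^{-1}$ and $(1-\gamma)u^{-1}$. Hence $G$ is the sum of $1+(\log u-\gamma)/u$ and terms with $j\ge2$.

Let $H$ be the primitive of $G$ for which $H(u)-u$ belongs to $\cP$ and has no constant term. Then $H(u)=u+\frac12\log^2u-\gamma\log u+o(1)$. Integration of \eqref{eq:G} shows that
\[
s(u)=H(u)+C+O(u^{1-a}\log u).
\]
This proves \eqref{eq:s}, and \eqref{eq:s} shows that $C$ does not depend on $a$ or $\mu$. Finally,
\[
m(u)=\frac{s'(u)}{s(u)}=\frac{G(u)}{H(u)+C}+O(u^{-a-1}\log u)=\mu_1(u)+O(u^{-a-1/2}),
\]
where $\mu_1\in\cP$ is determined by $\mu$, $a$ and $C$. Induction, starting from $a=3/2$ and $\mu=1/u$, completes the proof.
\end{proof}

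\begin{proof}[Proof of Theorem \ref{Thm:expansion}]
Formula \eqref{eq:expL} follows from Lemma \ref{Lem:Lmodel} and Proposition \ref{Prop:expansion}. By \eqref{eq:s} and \eqref{eq:G},
\begin{equation}\label{eq:1/m}
\frac1{m(u)}=u+\tfrac12\log^2u-(1+\gamma)\log u+c_*+o(1),\qquad c_*:=C+\gamma .
\end{equation}
This identifies $P_1$ and $P_2$.

Now let $u=\log\ell_n$ and $\lambda=\log n$. Then
\[
\ell_n/n=1/m(u)\qquad\text{and}\qquad u=\lambda-\log m(u).
\]
In particular, $u=\lambda+\log\lambda+o(1)$. Suppose that $u-\lambda=p(\lambda)+O(\lambda^{-b})$ with $p\in\cP$ and $b\ge0$. Approximate $m$ to high order by some $\mu\in\cP$ and substitute into $u-\lambda=-\log m(u)$. As $\mu'/\mu\ll1/u$, we obtain a relation of the same form with $b+1$ in place of $b$. So $u-\lambda$ has an expansion in $\cP$ to every order. Inserting it into $1/m(u)$ proves \eqref{eq:expl}, and \eqref{eq:1/m} identifies $R_0$.
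\end{proof}

\section{Proof of the error estimate}\label{sec:error}

We first construct a smooth sieve model, then bound its derivatives, and finally compare it with $L$.

\subsection{Construction of the main term}\label{subsec:construction}

Fix a $C^\infty$ function $\psi\ge0$ supported in $[-1,1]$ with $\sum_{j\in\mathbb Z}\psi(v-j)=1$ for all $v$, and put $\psi_j(t):=\psi(t^{2/3}-j)$. Fix also a $C^\infty$ function $\chi$ with values in $[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $t_0$ be a large constant.

We define $\Lambda$ as the inverse of a function $X$ on $[e,\infty)$. Given $\Lambda$, put $g(\tau):=\Lambda'(e^\tau)$ and let $S$ solve $S'=gS$, $S(t_0)=t_0$. For the exact chain for $\Lambda$ from $z=e^t$, put
\[
X_Q(z):=Qy_QS(\tau_Q).
\]
We require that $X(z)=z\log z$ for $t\le t_0$ and that
\begin{equation}\label{eq:X}
X(z)=\big(1-\chi(t-t_0)\big)z\log z+\chi(t-t_0)\sum_j\psi_j(t)X_{2^j}(z)
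\end{equation}
for $t\ge t_0$. The values $Q=2^j$ that occur here satisfy $2^{t^{2/3}-1}\le Q\le\exp(t^{2/3})$. The definition is recursive: $X(z)$ involves only values of $\Lambda$ on $[e,z]$, and these are determined by values of $X$ at much smaller arguments.

\begin{Lemma}\label{Lem:construction}
If $t_0$ is large enough, these requirements define an increasing $C^\infty$ function $X$, with $X'(z)\sim\log z$. The pair $(\Lambda,S\circ\log)$ is a sieve model, and (M2) holds with the exact chain from $z=\Lambda(x)$.
\end{Lemma}

\begin{proof}
Suppose that $X$ has been defined on $[e,Z]$, where $Z\ge e^{t_0}$, and that
\begin{equation}\label{eq:boot}
\tfrac12\log z\le X'(z)\le2\log z
\end{equation}
there. This is true for $Z=e^{t_0}$. Then $X(Z)\ge2Z$. On $[e,X(Z)]$ the function $\Lambda$ satisfies $\Lambda(y)\asymp y/\log y$ and $g(\tau)\asymp1/\tau$ with absolute constants. So \eqref{eq:X} extends $X$ smoothly to $[e,2Z]$. We show that \eqref{eq:boot} persists. The implied constants below do not depend on $Z$ or $t_0$.

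Let $e^{t_0}\le z\le2Z$ and $Q\le Q'\le\exp(t^{2/3})$. By \eqref{eq:Theta},
\begin{equation}\label{eq:XQ}
X_Q(z)=zS(t)\big(1+O(1/t)\big),\qquad X_{Q'}(z)=X_Q(z)\big(1+O(1/Q)\big).
\end{equation}
Write $g_q:=g(\tau_q)$ and $y_q':=\mathrm dy_q/\mathrm dz$. Differentiating the exact form of \eqref{eq:chain} gives
\[
(q+1+qg_{q+1})y_{q+1}'=q(1+g_q)y_q'.
\]
Hence, by induction on $q$,
\begin{equation}\label{eq:B}
q(1+g_q)y_q'=B_q:=\prod_{p=1}^q\beta_p(g_p),\qquad\beta_p(v):=\frac{1+v}{1+(1-1/p)v}.
\end{equation}
It follows that
\begin{equation}\label{eq:XQprime}
X_Q'(z)=S(\tau_Q)B_Q=S(t)\big(1+O(t^{-1/3})\big),
\end{equation}
because $\log\beta_p(g_p)\ll1/(pt)$ and $t-\tau_Q\ll t^{2/3}$.

Now differentiate \eqref{eq:X}. Use \eqref{eq:XQ}, \eqref{eq:XQprime}, the identity $\sum_j\psi_j'=0$, and the estimate $S(t)=t+O(1)$ on $[t_0,t_0+1]$. The result is
\begin{equation}\label{eq:Xprime}
X'(z)=S(t)\big(1+O(t^{-1/3})\big).
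\end{equation}
This relation also holds for $t_0-O(\log t_0)\le t\le t_0$, where both $X'(z)$ and $S(t)$ equal $t_0+O(\log t_0)$.

Let $t_0\le\tau\le\log(2Z)$. Since $\log\Lambda(e^\tau)=\tau-O(\log\tau)$, we get from \eqref{eq:Xprime} that
\[
S'(\tau)=\frac{S(\tau)}{X'(\Lambda(e^\tau))}=1+O(\tau^{-1/3}).
\]
Therefore $S(t)=t+O(t^{2/3})$ and $X'(z)=t(1+O(t^{-1/3}))$. For large $t_0$ this implies \eqref{eq:boot} on $[e,2Z]$. The construction thus continues indefinitely, and it gives $\Lambda(x)\sim x/\log x$ and $S(t)\sim t$.

Condition (M1) holds because $g=m+m'$. For (M2), let $x=X(z)$ be large. By \eqref{eq:X}, $x$ is a convex combination of numbers $X_{Q'}(z)$ with $Q'\ge\exp((\log x)^{3/5})$. The second relation in \eqref{eq:XQ} gives the claim.
\end{proof}

\subsection{Derivatives of the main term}

\begin{Lemma}\label{Lem:derivatives}
For each $k\ge0$ there is a number $b_k$ such that $g^{(k)}(\tau)\ll\tau^{b_k}$.
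\end{Lemma}

\begin{proof}
Call a function of $t$ \emph{tame} if it is $O(t^b)$ for some $b$, uniformly in $q\le Q\le\exp(t^{2/3})$. The case $k=0$ is known. Let $k\ge1$, assume that $g,\ldots,g^{(k-1)}$ are tame, and put
\[
\Gamma(t):=\max_{1\le\tau\le t}|g^{(k)}(\tau)|.
\]
We take $t$ large. On $[0,1]$, each derivative of $\log\beta_p$ is $O(1/p)$.

By \eqref{eq:B},
\[
\log\frac{\mathrm d\tau_q}{\mathrm dt}=t-\tau_q-\log q+\sum_{p\le q}\log\beta_p(g_p)-\log(1+g_q),
\]
and this is $O(t^{-1/3})$ by \eqref{eq:size}. Differentiating up to $k-1$ times shows successively that the derivatives of $\tau_q$ of orders $1,\ldots,k$ are tame.

Next let $Y_Q(t):=X_Q'(e^t)=S(\tau_Q)B_Q\sim t$. The derivatives of $\log Y_Q$ of order less than $k$ are tame. The $k$th derivative is the sum of a tame function and
\[
\sum_{p\le Q}(\log\beta_p)'(g_p)\,g^{(k)}(\tau_p)\Big(\frac{\mathrm d\tau_p}{\mathrm dt}\Big)^k\ll t^{2/3}\Gamma(t).
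\]
So $Y_Q^{(i)}$ is tame for $i<k$, and $Y_Q^{(k)}\ll t^{5/3}\Gamma(t)+t^b$ for some $b$.

The function $V_Q(t):=e^{-t}X_Q(e^t)\sim t$ satisfies $V_Q'=Y_Q-V_Q$. Its derivatives up to order $k$ are therefore tame. By \eqref{eq:X},
\[
Y(t):=X'(e^t)=\sum_j\big(\psi_j(t)Y_{2^j}(t)+\psi_j'(t)V_{2^j}(t)\big).
\]
Hence $Y$ obeys the same bounds as $Y_Q$.

Finally, put $F(t):=\log X(e^t)$. Then $F'=Y/\sum_j\psi_jV_{2^j}\to1$, and the derivatives of $F$ up to order $k$ are tame. Differentiate the identity $g(F(t))=1/Y(t)$ exactly $k$ times. This gives
\[
g^{(k)}(F(t))F'(t)^k=-Y^{(k)}(t)/Y(t)^2+\text{a tame function},
\]
and so, for some $b$,
\[
|g^{(k)}(F(t))|\ll t^{-1/3}\Gamma(t)+t^b .
\]
Since $F(t)\ge t$, it follows that $\Gamma(T)\le\frac12\Gamma(T)+O(T^b)$ for large $T$, where we may take $b\ge0$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:error}}

For $\kappa>0$, put
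\[
\tilde M(x):=\kappa\Lambda(x/\kappa),\qquad\tilde\sigma(x):=S(\log(x/\kappa)).
\]
Multiplying an exact chain for $\Lambda$ by $\kappa$ gives an exact chain for $\tilde M$. Hence $(\tilde M,\tilde\sigma)$ is a sieve model. Its functions $\tilde m$ and $\tilde s$ are those of $\Lambda$ evaluated at $u-\log\kappa$, so its constant in \eqref{eq:s} is that of $\Lambda$ minus $\log\kappa$.

Choose $\kappa$ so that this constant equals the one for $L$. From now on $m$, $s$ and $\sigma$ refer to $L$. Proposition \ref{Prop:expansion} shows that
\begin{equation}\label{eq:apriori}
r(u):=m(u)-\tilde m(u)=O(u^{-a})\quad\text{for every }a .
\end{equation}

\begin{proof}[Proof of (b)]
By \eqref{eq:apriori}, $\tilde M$ has the expansion \eqref{eq:expL}. Since $\tilde m'(u)=g(u-\log\kappa)-\tilde m(u)$, Lemma \ref{Lem:derivatives} shows that each derivative of $\tilde m$ grows at most polynomially. The assertion now follows from Lemma \ref{Lem:interpolation}.
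\end{proof}

\begin{proof}[Proof of (a)]
We may assume that $0<c<1$.

{\sc Step 1: an inequality for $r$.}
The function $\log s-\log\tilde s$ is a primitive of $r$ and tends to $0$. Thus (M1) gives
\begin{equation}\label{eq:sigmadiff}
\big|\log\sigma(e^\tau)-\log\tilde\sigma(e^\tau)\big|\le|r(\tau)|+\int_\tau^\infty|r(v)|\dd v+O(e^{-\tau}).
\end{equation}
Let $x=e^u$ be large, and put
\[
W(u):=\exp\big(-c\sqrt{u\log u}\,\big),\qquad Q:=\lceil1/W(u)\rceil,\qquad u_-:=u-\log Q-2\log u .
\]
Take the chain $(y_q)$ for $L$ given by (M2). It starts from a point $z=L(x)+O(1)$, and $z/(2Q)\ge e^{u_-}$. Let $(\tilde y_q)$ be the exact chain for $\tilde M$ from $z$, and let $\tilde x:=\tilde M^{-1}(z)\sim x$. Then
\[
x=Qy_Q\sigma(y_Q)\big(1+O(1/Q)\big),\qquad\tilde x=Q\tilde y_Q\tilde\sigma(\tilde y_Q)\big(1+O(1/Q)\big).
\]
We compare these expressions using Lemma \ref{Lem:comparison}, \eqref{eq:sigmadiff} and the Lipschitz continuity of $\tau\mapsto\log\tilde\sigma(e^\tau)$. This yields
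\[
|\log(x/\tilde x)|\ll\frac1Q+\log Q\sup_{v\ge u_-}|r(v)|+\int_{u_-}^\infty|r(v)|\dd v .
\]
On the other hand,
\[
L(x)-\tilde M(x)=\tilde M(\tilde x)-\tilde M(x)+O(1)\ll\frac xu\,|\log(x/\tilde x)|+1 .
\]
Hence there is a constant $K\ge1$ such that, for all large $u$,
\begin{equation}\label{eq:key}
|r(u)|\le\frac Ku\bigg(W(u)+\log Q\sup_{v\ge u_-}|r(v)|+\int_{u_-}^\infty|r(v)|\dd v\bigg).
\end{equation}

{\sc Step 2: solving the inequality.}
Fix $u_0\ge3$ such that $r$ is defined on $[u_0,\infty)$, and let $a:=8K+1$. For $\varepsilon>0$, put
\[
W_\varepsilon(u):=W(u)+\varepsilon u^{-a},\qquad K_\varepsilon:=\sup_{u\ge u_0}\frac{|r(u)|}{W_\varepsilon(u)} .
\]
The supremum is finite by \eqref{eq:apriori}.

Since $u-u_-\sim c\sqrt{u\log u}$, we have
\[
W(u_-)=u^{c^2/2+o(1)}W(u),\qquad\int_{u_-}^\infty W(v)\dd v\ll\sqrt u\,W(u_-).
\]
Consequently,
\begin{align*}
\frac Ku\Big(W(u_-)\log Q+\int_{u_-}^\infty W(v)\dd v\Big)&\le u^{(c^2-1)/2+o(1)}W(u),\\
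\frac Ku\Big(u_-^{-a}\log Q+\int_{u_-}^\infty v^{-a}\dd v\Big)&=\big(\tfrac18+o(1)\big)u^{-a}.
\end{align*}
As $c<1$, inequality \eqref{eq:key} shows that there is a number $u_1$, independent of $\varepsilon$, such that
\[
|r(u)|\le\big(K+\tfrac12K_\varepsilon\big)W_\varepsilon(u)\quad\text{for }u\ge u_1 .
\]
On $[u_0,u_1]$ we have $|r|/W_\varepsilon\le|r|/W\le K'$ for a constant $K'$. Therefore $K_\varepsilon\le\max(K',2K)$ for every $\varepsilon>0$. Letting $\varepsilon\downarrow0$ gives $r(u)\ll W(u)$, which is assertion (a).
\end{proof}

\section{Proof of Theorem \ref{Thm:factors}}

The logarithms of the successive quotients in a lucky factorization behave like a renewal process whose steps have tail $1/v$. We make this precise by a drift computation.

\subsection{A Markov chain}

Let $x$ be a positive integer and $d_k(x):=\lfloor N_x(\ell_k-)/\ell_k\rfloor$. The integers up to $x$ that are deleted at stage $k$ are $\ell_k*q$, $1\le q\le d_k(x)$.

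Consider the Markov chain that, from state $x$, emits the letter $\ell_k$ and moves to $d_k(x)$ with probability $d_k(x)/x$. With the remaining probability it stops. By induction on $x$, the emitted word has the law of $(\ell_{k_1},\ldots,\ell_{k_r})$ for an integer $n$ chosen uniformly from $[1,x]$. The mean of $\Omega^*$ is therefore $\E T$, where $T$ is the number of states visited. The mean of $\omega^*$ differs by at most $1$ from the expected number of distinct letters.

Each move at least halves the state. By \eqref{eq:basic}, a step from $x$ satisfies
\begin{equation}\label{eq:letter}
\Prob\{\text{the chain stops or emits a letter}>y\}=\frac{N_x(y)}x=\frac1{\sigma(y)}+O\Big(\frac yx\Big).
\end{equation}

\subsection{Factors counted with multiplicity}

Let $u=\log x$. Let $\Delta$ be the decrease of the logarithm of the state in one step from $x$, with $\Delta:=u$ if the chain stops. If the letter $\ell$ is emitted, then $\Delta\ge\log\ell$. If moreover $\ell\le x^{1/3}$ and $x$ is large, then $\Delta\le\log(2\ell\sigma(\ell))$ by \eqref{eq:basic}.

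Apply \eqref{eq:letter} and \eqref{eq:sigma} with $y=e^v$ and with $y=e^v/v^2$. This shows that
\[
\Prob\{\Delta>v\}\sim1/v\quad\text{as }v\to\infty,\text{ uniformly in }u\ge4v .
\]
In particular, $\Prob\{\Delta>v\}\ll1/u$ for $v\ge u/4$.

Put $\Phi(u):=\int_0^u\dd v/\log(v+e)\sim u/\log u$. Then
\[
D(x):=\E\big[\Phi(u)-\Phi(u-\Delta)\big]=\int_0^u\Phi'(u-v)\Prob\{\Delta>v\}\dd v\to1
\]
as $x\to\infty$. Indeed, the range $v\le u/4$ contributes $1+o(1)$, and the rest contributes $O(\Phi(u)/u)$.

Telescoping along the trajectory $x_0=x,x_1,\ldots,x_{T-1}$ gives
\[
\Phi(u)=\E\sum_{j<T}D(x_j).
\]
No state is visited twice, so any fixed finite set of states contributes $O(1)$ both to this sum and to $T$. Hence $\E T\sim u/\log u$, which is the first assertion.

\subsection{Distinct factors}

Let $y=u^{1+o(1)}$, and let $T_y$ be the number of emitted letters that exceed $y$. In every state larger than $y^3$, the probability \eqref{eq:letter} equals $(1+o(1))/\log y$. The chain visits only $O(\log y)$ other states, and it stops only once. Therefore
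\[
\E T_y=(1+o(1))\frac{\E T}{\log y}+O(\log y)\sim\frac u{\log^2u}.
\]
The number of distinct letters is at most $y+T_y$. The choice $y=u/\log^3u$ gives the required upper bound.

For the lower bound, take $y=u\log u$. In any step, a given letter $\ell$ is emitted with probability at most $1/\ell$, and there are $O(u)$ steps. By the Markov property, an occurrence of a letter exceeding $y$ is followed by another occurrence of the same letter with conditional probability $O(u/y)=o(1)$. Counting last occurrences, we see that the expected number of distinct letters is at least $(1-o(1))\E T_y$. This proves the second assertion. \qed

\begin{appendix}
\section{Appendix: Auxiliary results}

\begin{Lemma}\label{Lem:Theta}
Let $M$ be regular, and suppose that $g\in\cP$ is the sum of $1/\tau$ and terms with $j\ge2$. For every $a\ge3/2$ there is a function $\theta\in\cP$, depending only on $g$ and $a$, such that
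\[
\Theta_Q(t)=\theta(t)+O(t^{-a})\qquad\text{uniformly for }t^a\le Q\le t^{a+2}.
\]
It is the sum of $(1-\gamma)/t$ and terms with $j\ge2$.
\end{Lemma}

\begin{proof}
Write $\tau(w)=t-\log w+\varphi(w)$ and $\rho(w):=\lfloor w\rfloor/w$. By \eqref{eq:ODE},
\begin{equation}\label{eq:phi}
\varphi(w)=\int_1^w\frac{\rho(v)g(\tau(v))}{1+\rho(v)g(\tau(v))}\,\frac{\mathrm dv}v\ll\frac{\log t}t,\qquad1\le w\le Q .
\end{equation}
Let $\cB$ be the linear span of the functions $b(w)t^{-j}(\log t)^i$, where $j\ge1$, $i\ge0$, and $b$ is measurable and bounded by a power of $2+\log w$. This class is closed under products, under multiplication by $\rho$, and under $f\mapsto\int_1^wf(v)\dd v/v$. All estimates below are uniform in $w\le Q$, so that $\log w\ll\log t$.

Suppose that $\varphi\in\cB+O(t^{-k})$, as is true for $k=0$. Since $g'(t)\ll t^{-2}$, Taylor expansion of $g$ about $t$ gives
\[
g(\tau(w))\in\cB+O(t^{-k-2}).
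\]
Expanding the denominator in \eqref{eq:phi} as a geometric series, we obtain $\varphi\in\cB+O(t^{-k-1})$. By induction, these relations hold for every $k$.

The integrand of $\Theta_Q$ is
\[
\frac{\{w\}}{w^2}\cdot\frac{g(\tau(w))}{1+\rho(w)g(\tau(w))},
\]
and its second factor thus belongs to $\cB+O(t^{-a})$. Extending the integral of the part in $\cB$ from $[1,Q]$ to $[1,\infty)$ changes it by $O(1/Q)$ and produces an element $\theta$ of $\cP$. The only term with $j=1$ is
\[
\frac1t\int_1^\infty\frac{\{w\}}{w^2}\dd w=\frac{1-\gamma}t .\qedhere
\]
\end{proof}

\begin{Lemma}\label{Lem:interpolation}
Let $f$ be a $C^\infty$ function on a half-line, each of whose derivatives grows at most polynomially. Suppose that for every $a$ there is a function $\mu_a\in\cP$ with $f=\mu_a+O(u^{-a})$. Then, for all $k$ and $b$, we have $f^{(k)}=\mu_a^{(k)}+O(u^{-b})$ whenever $a$ is large enough.
\end{Lemma}

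\begin{proof}
Put $h:=f-\mu_a$. Then $h^{(k+1)}\ll u^{b'}$ for an exponent $b'\ge0$ that does not depend on $a$. For $0<\delta\le1$, the $k$th finite difference with step $\delta$ and the mean value theorem give the Landau--Kolmogorov type bound
\[
|h^{(k)}(u)|\ll\delta^{-k}\sup_{[u,u+k]}|h|+\delta\sup_{[u,u+k]}|h^{(k+1)}| .
\]
The choice $\delta=u^{-a/(k+1)}$ yields $h^{(k)}(u)\ll u^{b'-a/(k+1)}$.
\end{proof}
\end{appendix}

\end{document}
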